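# Sharp Poisson approximation for the configuration model and the dense preferential attachment graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ráth and Szakács showed that, under uniform integrability assumptions, samples of fixed size from a dense configuration model converge to a rank-one Poisson multigraph. We determine how large the sample can be. For every degree sequence and every set of at least two non-isolated vertices, we find the Hellinger distance between the induced multigraph and its Poisson approximation up to absolute constants. We also find the limiting likelihood ratio in the critical window. For uniform samples from dense models, the approximation holds in total variation for $o(n^{2/3})$ vertices, and this range is optimal. For the dense preferential attachment graph the optimal range is $o(n)$. For that model we also close the gap in the coupling bounds of Backhausz and Kunszenti-Kovács.

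## 1. Introduction

Let $d=(d_1,\dots,d_n)$ be nonnegative integers with even sum $\ell>0$. The configuration model $\mathrm{CM}(d)$ gives vertex $i$ exactly $d_i$ half-edges and matches all half-edges uniformly at random. A random multigraph is *edge stationary* if, given its degrees, it is a configuration model.

The *Poisson multigraph with weights* $(w_i)$ has, independently, $\mathrm{Poi}(w_iw_j)$ edges between $i\ne j$ and $\mathrm{Poi}(w_i^2/2)$ loops at $i$. For a probability measure $\mu$ on $[0,\infty)$, let $\mathbb G(k,\mu)$ be this multigraph on $[k]$ with i.i.d. weights of law $\mu$. It is the $k$-vertex sample of a multigraphon $W_\mu$, in which $x\in(0,1)$ has weight $F_\mu^{-1}(x)$. Put
$$\mu_d=\frac1n\sum_{i=1}^n\delta_{d_i/\sqrt\ell},$$
with $\mu_d=\delta_0$ if all degrees vanish.

As in [RS], $t_=(A,X)$ is the probability that $k$ independent uniform vertices of $X$ induce the $k\times k$ adjacency matrix $A$. We write $X_n\to W$ if all these densities converge in probability to those of $W$. We write $W\cong W'$ if two multigraphons have the same densities.

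Total variation distance is denoted $\mathrm{TV}$, and $H^2(P,Q)=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. Falling factorials are written $(s)_j$. Constants $c,C>0$ are absolute unless stated otherwise.

### Previous results

- **Ráth and Szakács** [RS, Theorem 1] proved that if edge stationary multigraphs converge to a multigraphon $W$ of finite edge density, and their edge and loop multiplicities are uniformly integrable, then $W$ has the rank-one Poisson form. Their Theorem 2 identifies the limit of the dense preferential attachment graph. **Röllin and Zhang** [RZ] extended this theory to multigraphon-valued processes. These results concern samples of fixed size.
- **Borgs, Chayes, Dhara and Sen** [BCDS] gave necessary and sufficient conditions for sampling convergence of $\mathrm{CM}(d)$, assuming $\max_i d_i=o(\ell)$ and $\ell/\log n\to\infty$. This includes the dense limit when $\ell\asymp n^2$. They use a Poisson approximation in total variation for samples with order $\sqrt\ell$ half-edges. Such samples span a bounded expected number of edges.
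- **Backhausz and Kunszenti-Kovács** [BK] coupled the dense preferential attachment graph with the $n$-vertex sample of its limit. The journal version gives expected jumble distance $O(n^{-1/2}\log^{3/2}n)$ and a lower bound of order $n^{-1/2}$. The arXiv version has the upper bound $O(n^{-1/3}\log^2 n)$.

To my knowledge, the optimal sample size was not known for either model.

### New results

Let $S$ be a set of $k$ vertices of positive degree, and put
$$D=\sum_{i\in S}d_i,\qquad p=D/\ell .$$
Let $P$ be the law of the multigraph induced by $\mathrm{CM}(d)$ on $S$. Let $Q$ be the law of the Poisson multigraph on $S$ with weights $d_i/\sqrt\ell$.

**Theorem 1 (all degree sequences).** We always have $\mathrm{TV}(P,Q)\le12\sqrt k\,p$. If $k\ge2$, then
$$c\min\{1,\,k(p^2+\ell^{-1})\}\le H^2(P,Q)\le C\min\{1,\,k(p^2+\ell^{-1})\}.$$
Along any sequence of instances with $k\ge2$, $\mathrm{TV}(P,Q)\to0$ if and only if $kp^2\to0$. If $kp^2\to\infty$, then $\mathrm{TV}(P,Q)\to1$.

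**Theorem 2 (critical window).** Suppose that $k\to\infty$ and $kp^2\to\zeta\in(0,\infty)$. Suppose that, for each $j\ge1$, the fraction of vertices of $S$ with degree $j$ tends to $\varphi_j$. Put $\varphi_\infty=1-\sum_j\varphi_j$ and $\sigma^2=\zeta\varphi_\infty/2$. Then, under $Q$, the likelihood ratio $dP/dQ$ converges in distribution to
$$L=e^{\sigma Z-\sigma^2/2}\prod_{j\ge1}(1-1/j)^{N_j}e^{\zeta\varphi_jj/2}.$$
Here $Z\sim N(0,1)$ and $N_j\sim\mathrm{Poi}(\zeta\varphi_jj^2/2)$ are independent, and $0^0=1$. Consequently $\mathrm{TV}(P,Q)\to\mathbb E(1-L)_+$. If $\varphi_\infty=1$, this limit is $\operatorname{erf}(\sqrt\zeta/4)$.

In graph limit theory the sampled vertices are random and their degrees are not observed. Let $\mathrm{CM}_k(d)$ be the multigraph on $[k]$ induced by $k$ distinct uniformly chosen vertices of $\mathrm{CM}(d)$.

**Theorem 3 (growing samples).**

(a) For every $d$ and every $k\le n$,
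$$\mathrm{TV}\big(\mathrm{CM}_k(d),\mathbb G(k,\mu_d)\big)\le C\left(\frac{k^{3/2}}n+\min\Big\{\frac{k^2}n,\Big(\frac{k^7\ell}{n^7}\Big)^{1/8}\Big\}\right).$$
In particular, the distance tends to $0$ if $k=o(n^{2/3})$ and $\ell=O(n^{7/3})$. This covers every dense degree sequence.

(b) The exponent $2/3$ is optimal. Suppose all degrees are equal and positive. If $k/n^{2/3}\to\infty$, then
$$\inf_\mu\mathrm{TV}(\mathrm{CM}_k(d),\mathbb G(k,\mu))\to1 .$$
If $k/n^{2/3}\to t\in(0,\infty)$ and the degree tends to infinity, the distance in (a) tends to $\operatorname{erf}(t^{3/2}/4)$.

The case of fixed $k$ already removes all integrability hypotheses from [RS, Theorem 1] and gives a converse. For deterministic degrees with $\ell\asymp n^2$, this corollary overlaps with [BCDS].

**Corollary 4.** Let $X_n$ be any edge stationary multigraphs on $[n]$, and let $\mu_n$ be the measure $\mu_d$ of the degree sequence of $X_n$. Then $X_n$ converges to some multigraphon $W$ if and only if $\mu_n$ converges weakly in probability to a deterministic probability measure $\mu$ on $[0,\infty)$. In that case $W\cong W_\mu$. Every $\mu$ occurs.

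Finally, fix $\kappa>0$. Draw $2m$ vertices from $[n]$ in succession, each with probability proportional to $\kappa$ plus the number of its previous appearances. Pairing consecutive draws gives the preferential attachment graph $\mathrm{PAG}_\kappa(n,m)$. Let $\nu_\rho$ be the law of $\sqrt\rho\,\gamma/\kappa$, where $\gamma\sim\mathrm{Gamma}(\kappa,1)$. The limit in [RS, Theorem 2] is $W_{\nu_\rho}$.

The jumble distance between multigraphs on $[n]$ with adjacency matrices $A,A'$ is
$$d_\boxtimes=\frac1n\max_{\emptyset\ne I,J\subseteq[n]}\frac{\big|\sum_{i\in I,j\in J}(A_{ij}-A'_{ij})\big|}{\sqrt{|I||J|}}.$$

**Theorem 5 (preferential attachment).** Let $\varepsilon_{n,m,k}$ be the total variation distance between the restriction of $\mathrm{PAG}_\kappa(n,m)$ to $[k]$ and $\mathbb G(k,\nu_{2m/n^2})$.

(a) For all $m\ge1$ and $k\le n$, $\varepsilon_{n,m,k}\le C_\kappa k/n$.

(b) If $n\to\infty$, $m/n\to\infty$ and $k/n\to\alpha\in(0,1]$, then
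$$\varepsilon_{n,m,k}\to\mathrm{TV}\big(N(0,1-\alpha),N(0,1)\big)>0 .$$

(c) Fix $\rho>0$ and let $m=\rho n^2/2+O(1)$. The infimum of $\mathbb E\,d_\boxtimes(\mathrm{PAG}_\kappa(n,m),\mathbb G(n,\nu_\rho))$ over all couplings is $\Theta_{\kappa,\rho}(n^{-1/2})$.

## 2. Tools

We use the following standard facts, where $\mathrm{KL}$ is relative entropy.

- **(F1)** $H^2/2\le\mathrm{TV}\le H$, $\;H^2\le\mathrm{KL}\le\chi^2$, and $2\,\mathrm{TV}^2\le\mathrm{KL}$.
- **(F2)** $\mathrm{TV}(\mathrm{Bin}(N,p),\mathrm{Poi}(Np))\le p$ (see [BHJ]), and $\mathrm{TV}(\mathrm{Poi}(a),\mathrm{Poi}(b))\le|\sqrt a-\sqrt b|$.
- **(F3)** The Poisson Poincaré inequality: if $M\sim\mathrm{Poi}(\lambda)$, then $\operatorname{Var}g(M)\le\lambda\,\mathbb E(g(M+1)-g(M))^2$.
- **(F4)** For $A\subseteq\mathbb N_0$ there is a function $g$ with $\lambda g(j+1)-jg(j)=1_A(j)-\mathrm{Poi}(\lambda)(A)$ and $|g|\le\min(1,\lambda^{-1/2})$ [BHJ, Lemma 1.1.1].

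### 2.1 Reduction to an urn

Following [RS], encode a multigraph with $j$ edges by a word of $2j$ vertices, paired consecutively. Consider an urn with $d_i$ balls of colour $i$ for each $i\in S$. Let $U_s$ and $V_s$ be the laws of $s$ colours drawn without and with replacement, respectively. Let $M$ be the number of edges inside $S$, and let $P_M,Q_M$ be its laws. Then
$$Q_M=\mathrm{Poi}(\lambda),\qquad\lambda=\frac{D^2}{2\ell}=\frac{Dp}2 .$$

Under $Q$, given $M=j$, the multigraph is that of a word with law $V_{2j}$. Under $P$, given $M=j$, the matching inside $S$ is uniform among partial matchings with $j$ pairs. So the multigraph is that of a word with law $U_{2j}$.

If a word of length $s\le D$ contains colour $i$ exactly $r_i$ times, then
$$L_s:=\frac{dU_s}{dV_s}=\frac{D^s}{(D)_s}\prod_{i\in S}\frac{(d_i)_{r_i}}{d_i^{r_i}}.\tag{1}$$
Put $L_s=0$ for $s>D$. The ratio (1) depends only on the multigraph of the word. We may therefore regard $P$ and $Q$ as the laws $P_M(j)U_{2j}$ and $Q_M(j)V_{2j}$ on words. This changes neither the likelihood ratio nor the distances.

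### 2.2 Sampling with and without replacement

The first lemma is Stam's argument [St], applied to noisy observations. See [HN] for related noisy de Finetti theorems.

**Lemma 6.** Let $f_1,\dots,f_N$, with $N\ge2$, be probability distributions on a countable set. Let $\bar f$ be their average, and put
$$J=\sum_{y:\bar f(y)>0}\frac{N^{-1}\sum_v(f_v(y)-\bar f(y))^2}{\bar f(y)}\le\sum_y\max_vf_v(y).$$
Sample $v_1,v_2,\dots$ from $[N]$ without replacement, and then sample $Y_a\sim f_{v_a}$ independently. For $0\le j<N$,
$$\mathbb E\,\mathrm{KL}\big(\mathcal L(Y_{j+1}\mid Y_1,\dots,Y_j)\,\|\,\bar f\big)\le\frac{Jj}{(N-1)(N-j)}.\tag{2}$$
For $s\le N/2$, it follows that $\mathrm{KL}(\mathcal L(Y_1,\dots,Y_s)\,\|\,\bar f^{\otimes s})\le J(s)_2/(N)_2$.

*Proof.* By convexity, conditioning on $v_1,\dots,v_j$ as well can only increase the left side of (2). The conditional law is then the average of $f_v$ over a uniform $(N-j)$-subset of $[N]$. The variance of such an average is $j/((N-1)(N-j))$ times the population variance. Now use $\mathrm{KL}\le\chi^2$. The last assertion follows from the chain rule. ∎

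For our urn, $N=D$, each $f_v$ is a point mass, and $J=k-1$. Define
$$q=k-1,\qquad x_s=\frac{q(s)_2}{D^2},\qquad\Delta_s=\frac{q(s)_2}{D-1}\quad(D\ge2).$$
For a word $\xi$ of length $s$, define a version of Pearson's statistic:
$$T=\sum_{a\ne b}h(\xi_a,\xi_b),\qquad h(i,j)=\frac D{d_i}1_{\{i=j\}}-1 .$$

**Lemma 7.** For $0\le s\le D$,
$$\frac{x_s}{x_s+16}\le H^2(U_s,V_s)\le16x_s .$$
If $x_s>0$, then
$$U_s(T>-\Delta_s/2)+V_s(T\le-\Delta_s/2)\le32/x_s.\tag{3}$$

*Proof.* If $k=1$ or $s\le1$, then $U_s=V_s$. Assume $k,s\ge2$. For $s\le D/2$, the upper bound follows from Lemma 6. For $s>D/2$, it holds because $x_s\ge1/8$.

Regard $h$ as a symmetric function on pairs of balls. Direct computation gives
$$\sum_yh(x,y)=0,\qquad\sum_xh(x,x)=qD,\qquad\sum_{x,y}h(x,y)^2=qD^2 .$$
Hence $T$ has mean $0$ and variance $2(s)_2q$ under $V_s$.

Put $u_j=(s)_j/(D)_j$, with $u_j=0$ if $j>s$. Then $u_4\le u_3\le u_2$ and $u_4\le u_2^2$. Under $U_s$, the mean of $T$ is $-u_2qD=-\Delta_s$.

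Let $A_2,A_3,A_4$ be the sums of $h(x,y)^2$, $h(x,y)h(x,z)$ and $h(x,y)h(z,w)$, respectively, over ordered tuples of distinct balls. With $\tau=\sum_xh(x,x)^2\le qD^2$, we have
$$A_2=qD^2-\tau,\qquad A_3=2\tau-qD^2,\qquad2A_2+4A_3+A_4=q^2D^2 .$$
In particular $A_2,A_3\le qD^2$. Therefore
$$\begin{aligned}\mathbb E_{U_s}T^2&=2u_2A_2+4u_3A_3+u_4A_4\\&=2(u_2-u_4)A_2+4(u_3-u_4)A_3+u_4q^2D^2\le6u_2qD^2+\Delta_s^2 .\end{aligned}$$
The two variances of $T$ thus sum to at most $8u_2qD^2\le8\Delta_s^2/x_s$. Chebyshev's inequality gives (3).

Finally, by Cauchy–Schwarz,
$$\Delta_s^2=\Big(\sum(T+\Delta_s/2)(U_s-V_s)\Big)^2\le H^2(U_s,V_s)\big(2\operatorname{Var}_{U_s}T+2\operatorname{Var}_{V_s}T+\Delta_s^2\big).$$
This is the lower bound. ∎

### 2.3 The number of edges

**Lemma 8.** We have
$$\mathbb E_P(M-\lambda)^2\le2\lambda,\qquad\mathrm{TV}(P_M,Q_M)\le8p,\qquad H^2(P_M,Q_M)\le128p^2+18/\ell .$$

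*Proof.* Since $\mathbb E_PM=(D)_2/(2(\ell-1))$, we have $0\le\lambda-\mathbb E_PM\le p/2$. For $D\ge4$,
$$\mathbb E_P(M)_2=\frac{(D)_4}{4(\ell-1)(\ell-3)}\le(\mathbb E_PM)^2,$$
and for $D<4$ the left side vanishes. Thus $\operatorname{Var}_PM\le\lambda$. The first claim follows because $p^2/4\le\lambda$.

The other claims are trivial if $p>1/4$, so assume $p\le1/4$. Counting matchings gives
$$P_M(j)\propto\frac1{4^j\,j!\,(D-2j)!\,(\ell/2-D+j)!},\qquad0\le j\le D/2 .$$
With $y=2j/D$, it follows that
$$R_j:=\frac{(j+1)P_M(j+1)}{\lambda P_M(j)}=\frac{(1-y)(1-y-1/D)}{1-2p+py+2/\ell}.$$
The denominator is at least $1/2$. The numerator minus the denominator equals $(y-p)(y-2)-(1-y)/D-2/\ell$. Hence
$$|R_j-1|\le\frac{8|j-\lambda|+3}{D}.$$

Since $\mathbb E_P[Mg(M)]=\lambda\mathbb E_P[R_Mg(M+1)]$, (F4) gives
$$\mathrm{TV}(P_M,Q_M)\le\min(1,\lambda^{-1/2})\,\frac\lambda D\,(8\sqrt{2\lambda}+3)\le8p .$$

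Next apply (F3) to $g=\sqrt{P_M/Q_M}$, and write $\beta=\mathbb E_Qg\in[0,1]$. Then
$$H^2(P_M,Q_M)\le2(1-\beta^2)\le2\lambda\,\mathbb E_P(\sqrt{R_M}-1)^2\le\frac{2\lambda(256\lambda+18)}{D^2}=128p^2+\frac{18}\ell.\qquad∎$$

## 3. Proof of Theorem 1

Put $X=x_{2M}$. Then
$$\mathbb E_QX=\frac{q(4\lambda^2+2\lambda)}{D^2}=(k-1)(p^2+\ell^{-1}).\tag{4}$$

**Upper bounds.** Let $P'$ be the law $Q_M(j)U_{2j}$ on words, where we set $U_s=V_s$ for $s>D$. The distances from $P$ to $P'$ equal those from $P_M$ to $Q_M$. By Lemma 7,
$$H^2(P',Q)\le16\,\mathbb E_QX,\qquad\mathrm{TV}(P',Q)\le4\,\mathbb E_Q\sqrt X\le4\sqrt k\,\frac{2\lambda}D=4\sqrt k\,p .$$
Both upper bounds follow from Lemma 8, (4), the triangle inequality and $H^2\le2$.

**Lower bound.** For $2j\le D$, put $\beta_j=1-H^2(U_{2j},V_{2j})/2$. Words of length $2j$ contribute to $H^2(P,Q)$ the amount
$$P_M(j)+Q_M(j)-2\beta_j\sqrt{P_M(j)Q_M(j)}\ge Q_M(j)(1-\beta_j^2)\ge\tfrac12Q_M(j)H^2(U_{2j},V_{2j}).$$
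For $2j>D$ they contribute $Q_M(j)$. Lemma 7 and Cauchy–Schwarz give
$$2H^2(P,Q)\ge\mathbb E_Q\frac X{X+16}\ge\frac{(\mathbb E_QX)^2}{\mathbb E_QX^2+16\,\mathbb E_QX}.$$
Moreover,
$$\mathbb E_QX^2\le C\frac{q^2}{D^4}(\lambda+\lambda^4)\le C\frac q{D^2}(1+\lambda^2)\,\mathbb E_QX\le C(1+\mathbb E_QX)\,\mathbb E_QX .$$
So $H^2(P,Q)\ge c\min(1,\mathbb E_QX)$, which is the lower bound by (4). The criterion for $\mathrm{TV}\to0$ now follows from (F1).

**Singularity.** Suppose $kp^2\to\infty$. Then $k\to\infty$ and $\lambda\ge kp^2/2\to\infty$. Consider the event
$$\mathcal A=\{\lambda\le2M\le D,\ \ T\le-\Delta_{2M}/2\}.\tag{5}$$
For $s\ge\lambda$ we eventually have $x_s\ge ckp^2$. By Lemma 8, $P(\lambda\le2M\le D)\to1$. Hence (3) gives $P(\mathcal A)\to1$ and $Q(\mathcal A)\to0$. ∎

## 4. Proof of Theorem 2

Here $p\to0$ and $2\lambda=Dp\ge kp\to\infty$.

### Step 1: reduction to a product

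Take an infinite i.i.d. word with letter probabilities $d_i/D$, and evaluate $L_s$ on its first $s$ letters. Independently take $M\sim\mathrm{Poi}(\lambda)$ and $N\sim\mathrm{Poi}(2\lambda)$. Define
$$L'=\frac{P_M(M)}{Q_M(M)}L_{2M},\qquad L''=\frac{\mathrm{Bin}(D,p)(N)}{\mathrm{Poi}(Dp)(N)}L_N .$$
Then $L'$ has the law of $dP/dQ$ under $Q$. Since $\mathbb EL_s\le1$, Lemma 8 and (F2) give
$$\mathbb E|L'-L_{2M}|\le16p,\qquad\mathbb E|L''-L_N|\le2p .$$

For $s\le t\le D/2$, (F1), the chain rule and (2) give
$$(\mathbb E|L_t-L_s|)^2\le2\,\mathrm{KL}(U_t\,\|\,U_s\otimes V_{t-s})\le8kt(t-s)/D^2 .$$
With probability tending to one, both $2M$ and $N$ are within $\lambda^{2/3}$ of $2\lambda=o(D)$. For $s,t$ in that range, the last bound is $O(kp^2\lambda^{-1/3})=o(1)$. Thus $L'-L''\to0$ in probability.

The colour counts $r_i$ among the first $N$ letters are independent $\mathrm{Poi}(d_ip)$ variables. By (1),
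$$L''=\prod_{i\in S}g_{d_i}(r_i),\qquad g_d(r)=\frac{\mathrm{Bin}(d,p)(r)}{\mathrm{Poi}(dp)(r)}=\frac{(d)_r}{d^r}(1-p)^{d-r}e^{dp}.$$

### Step 2: one factor

In this step $d$ is a single positive integer, $r\sim\mathrm{Poi}(dp)$, and $g=g_d(r)$. Fix $\theta\in(0,1)$ and put
$$\psi(u)=\frac{(1+u)^\theta-1-\theta u}{u^2},\qquad\psi(0)=-\frac{\theta(1-\theta)}2 .$$
This function is bounded and continuous on $[-1,\infty)$. We claim that, uniformly in $d\ge1$ as $p\to0$,
$$\mathbb Eg^\theta-1=\mathbb E\big[(g-1)^2\psi(g-1)\big]=\tfrac12p^2\psi(-1/d)+o(p^2).\tag{6}$$
The first equality holds because $\mathbb Eg=1$. For the second, by passing to subsequences it suffices to treat fixed $d$ and $d\to\infty$.

*Fixed $d$.* The function $g_d$ is uniformly bounded, with $g_d(0)=1+O(p^2)$ and $g_d(1)=1+O(p)$. So the values $r\ne2$ contribute $O(p^3)$. The value $r=2$ has probability $(1+o(1))d^2p^2/2$, and $g_d(2)\to1-1/d$. This gives (6).

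*The case $d\to\infty$.* We use the Charlier expansion, a classical tool in Poisson approximation (see [ZH]). Write $\omega=dp$, and define polynomials $C_j$ by
$$\sum_jC_j(r)\frac{z^j}{j!}=e^{-\omega z}(1+z)^r .$$
They form an orthogonal basis of $L^2(\mathrm{Poi}(\omega))$, with $\mathbb EC_j^2=j!\,\omega^j$. Averaging the generating function under $\mathrm{Bin}(d,p)$ gives
$$g=\sum_ja_jd^{-j}C_j(r),\qquad a_j=[z^j]\big((1+z)e^{-z}\big)^d .$$
Here $a_0=1$, $a_1=0$ and $a_2=-d/2$.

For complex $z$ we have $|(1+z)e^{-z}|\le e^{|z|^2/2}$. Cauchy's estimate on $|z|^2=j/d$ gives $a_j^2\le(ed/j)^j$. So the $j$th term of the expansion has squared norm at most $j!(e/j)^jp^j\le e\sqrt j\,p^j$. Therefore
$$g-1=Y+Y',\qquad Y=-\frac{C_2(r)}{2d},\qquad\mathbb EY^2=\frac{p^2}2,\qquad\mathbb EY'^2=O(p^3),$$
with $Y$ and $Y'$ orthogonal.

Now $C_2(r)=(r)_2-2\omega r+\omega^2=(r-\omega)^2-r$. Using the first form for $\omega\le1$ and the second for $\omega>1$, we get $\mathbb EC_2^4\le C(\omega^2+\omega^4)$. Hence $\mathbb EY^4\le C(p^2/d^2+p^4)=o(p^2)$. For each $\epsilon>0$,
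$$\mathbb E\big[(g-1)^2;\,|g-1|>\epsilon\big]\le16\epsilon^{-2}\,\mathbb EY^4+4\,\mathbb EY'^2=o(p^2).$$
Since $\psi$ is bounded and continuous at $0$, (6) follows.

### Step 3: the limit

By independence and (6),
$$\mathbb E(L'')^\theta\to\exp\Big(\frac\zeta2\Big[\varphi_\infty\psi(0)+\sum_j\varphi_j\psi(-1/j)\Big]\Big).\tag{7}$$

The partial products defining $L$ form a nonnegative martingale of mean one. They converge almost surely, and their $\theta$th powers are uniformly integrable. The Gaussian and Poisson moment generating functions then show that the right side of (7) equals $\mathbb EL^\theta$.

Since $\mathbb EL''=1$, the variables $L''$ are tight and their $\theta$th powers are uniformly integrable. So every subsequential limit has the same moments as $L$ of all orders $\theta\in(0,1)$. By uniqueness of the Mellin transform, these moments determine the law on $(0,\infty)$, and hence also the atom at $0$. Thus $L''$, and with it $L'$, converges in distribution to $L$.

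Finally, $\mathrm{TV}(P,Q)=\mathbb E(1-L')_+\to\mathbb E(1-L)_+$. If $\varphi_\infty=1$, the limit is $\mathrm{TV}(N(\sigma,1),N(0,1))=\operatorname{erf}(\sqrt\zeta/4)$. ∎

## 5. Uniform samples

### Proof of Theorem 3(a)

Put $\alpha=k/n$. We may assume $\alpha\le1/2$. For $v=(v_1,\dots,v_k)\in[n]^k$, let $Q_v$ be the law of the Poisson multigraph on $[k]$ with weights $d_{v_a}/\sqrt\ell$. Write $D=\sum_ad_{v_a}$ and $p=D/\ell$. Whether $v$ is sampled with or without replacement, $\mathbb Ep=\alpha$.

Let $Q^{\rm wo}$ and $Q^{\rm wr}$ be the averages of $Q_v$ under sampling without and with replacement. The latter is the law of $\mathbb G(k,\mu_d)$. Applying Theorem 1 to the sampled vertices of positive degree and averaging gives
$$\mathrm{TV}(\mathrm{CM}_k(d),Q^{\rm wo})\le12k^{3/2}/n .$$
The birthday bound gives $\mathrm{TV}(Q^{\rm wo},Q^{\rm wr})\le k^2/n$. It remains to prove that
$$\mathrm{TV}(Q^{\rm wo},Q^{\rm wr})\le C(\alpha+\eta^{1/8})\quad\text{when }\eta:=\alpha^7\ell\le1.\tag{8}$$

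To do so, we simulate $Q_v$ from noisy observations of the degrees. The noise hides repeated vertices.

**The simulation.** Fix $t>0$. Given $v$, take independent $Y_a\sim\mathrm{Poi}(td_{v_a})$, and put $N=\sum_aY_a$. Apply the following procedure, which uses only $(Y_a)$, $t$ and $\ell$.

1. Arrange $Y_a$ copies of each letter $a\in[k]$ in uniformly random order.
2. Sample $M'\sim\mathrm{Poi}(N^2/(2\ell t^2))$.
3. If $2M'\le N$, output the multigraph of the first $2M'$ letters. Otherwise output the empty graph.

We claim that, given $v$, the output is within $\sqrt{p/t}+p/t$ of $Q_v$ in total variation. This is trivial if $D=0$.

If $D>0$, then given $N$ the letters are i.i.d. with probabilities $d_{v_a}/D$. We may regard them as the start of an infinite i.i.d. word independent of $(N,M')$. Conditionally on $N$, couple $M'$ optimally with $M\sim\mathrm{Poi}(D^2/(2\ell))$, independently of the word. Then $M$ is independent of $N$, and the multigraph of the first $2M$ letters has law $Q_v$. By (F2) and Markov's inequality,
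$$\mathbb P(M'\ne M)\le\frac{\mathbb E|N-tD|}{t\sqrt{2\ell}}\le\sqrt{\frac pt},\qquad\mathbb P(2M>N)\le\mathbb E[2M]\;\mathbb E\frac1{N+1}\le\frac pt .$$
This proves the claim.

**The noisy degrees.** Apply Lemma 6 to the $n$ distributions $f_i=\mathrm{Poi}(td_i)$. Put $\Lambda=(t\ell)^{2/3}$. At most $t\ell/\Lambda$ vertices have $td_i>\Lambda$, and each contributes at most $1$ to $\sum_y\max_if_i(y)$.

For the other vertices, $f_i(y)\le\mathrm{Poi}(y)(y)\le y^{-1/2}$ when $1\le y\le\Lambda$, and $f_i(y)\le\mathrm{Poi}(\Lambda)(y)$ when $y>\Lambda$. Hence
$$J\le2+2\sqrt\Lambda+t\ell/\Lambda=2+3(t\ell)^{1/3}.$$
By Lemma 6 and (F1), the laws of $(Y_a)$ under the two sampling schemes are within $\alpha\sqrt J$ in total variation. The same then holds for the outputs of the procedure. Using the claim and Jensen's inequality,
$$\mathrm{TV}(Q^{\rm wo},Q^{\rm wr})\le2\sqrt{\alpha/t}+2\alpha/t+C\alpha\big(1+(t\ell)^{1/6}\big).$$
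Taking $t=\alpha\eta^{-1/4}$ gives (8). ∎

### Proof of Theorem 3(b)

For equal degrees, $\mathrm{CM}_k(d)$ and $\mathbb G(k,\mu_d)$ have the laws $P$ and $Q$, with $S=[k]$ and $p=k/n$. So the last assertion follows from Theorem 2.

Now suppose $kp^2\to\infty$. The event $\mathcal A$ in (5) depends only on the multigraph, and $P(\mathcal A)\to1$. We show that its probability under $\mathbb G(k,\mu)$ tends to $0$ uniformly in $\mu$.

Condition on the weights and on $2M=s\in[\lambda,D]$. The letters are then i.i.d. with some probabilities $\pi_1,\dots,\pi_k$, and $h(i,j)=k1_{\{i=j\}}-1$. Put $\chi=k^{-1}\sum_i(k\pi_i-1)^2$. Then $b:=\mathbb ET=(s)_2\chi\ge0$. Also,
$$\operatorname{Var}h(\xi_1,\xi_2)\le k(1+\chi),\qquad\operatorname{Var}(k\pi_{\xi_1})\le k\chi\max_i\pi_i\le\chi(1+\sqrt{k\chi}).$$
Consequently
$$\operatorname{Var}T=2(s)_2\operatorname{Var}h(\xi_1,\xi_2)+4(s)_3\operatorname{Var}(k\pi_{\xi_1})\le C\big(s^2k+(k+s)b+\sqrt k\,b^{3/2}\big).$$
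Chebyshev's inequality gives
$$\mathbb P(T\le-\Delta_s/2)\le\frac{\operatorname{Var}T}{(b+\Delta_s/2)^2}\le C\Big(\frac{s^2k}{\Delta_s^2}+\frac{k+s}{\Delta_s}+\sqrt{\frac k{\Delta_s}}\Big).$$
Since $\Delta_s\ge cs^2k/D$, $s\ge Dp/2$ and $D\ge k$, the right side is $O((kp^2)^{-1/2})$. ∎

### Proof of Corollary 4

Fix a $k\times k$ adjacency matrix $A$. Conditionally on the degrees, apply Theorem 3(a) to samples of $k$ and $2k$ vertices. Together with the birthday bound, this shows that the first two conditional moments of $t_=(A,X_n)$ are within $Ck^2/n$ of $t_=(A,W_{\mu_n})$ and its square. Hence
$$\mathbb E\big(t_=(A,X_n)-t_=(A,W_{\mu_n})\big)^2\le Ck^2/n.\tag{9}$$
The density $t_=(A,W_\mu)$ is the integral of a bounded continuous function against $\mu^{\otimes k}$. So $\mu_n\to\mu$ implies $X_n\to W_\mu$.

Conversely, suppose $X_n\to W$. By (9) with $k=1$, for each $j\ge0$,
$$\int\mathrm{Poi}(x^2/2)(j)\,d\mu_n(x)\to b_j\quad\text{in probability},$$
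where $(b_j)$ is the loop distribution of $W$. Every subsequence has a further subsequence along which this holds almost surely for all $j$.

The integrands vanish at infinity. So, along that subsequence, any vague limit point $\mu$ of $\mu_n$ satisfies $\int\mathrm{Poi}(x^2/2)(j)\,d\mu=b_j$. Summing over $j$ shows that $\mu$ is a probability measure. Moreover,
$$\int e^{-ux^2/2}\,d\mu(x)=\sum_jb_j(1-u)^j\qquad(0\le u\le1),$$
which determines $\mu$. Thus $\mu_n$ converges weakly in probability to this deterministic $\mu$, and $W\cong W_\mu$.

Empty graphs realise $\delta_0$. To realise any other $\mu$, put $y_i=F_\mu^{-1}(i/(n+1))$, $\Sigma=\sum_iy_i$ and $d_i=2\lceil\Sigma y_i/2\rceil$. Then $\liminf\Sigma/n>0$ and $\ell=\Sigma^2+O(n)$, so $\mu_d\to\mu$. ∎

To recover the formula in [RS], suppose the edge density satisfies $0<\rho(W)<\infty$, and let $\bar w=\int x\,d\mu$. Then $\rho(W)=\bar w^2$, and the degree quantile function is $F_W^{-1}=\bar wF_\mu^{-1}$. The Poisson parameter of $W_\mu$ is therefore $F_W^{-1}(x)F_W^{-1}(y)/\rho(W)$.

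## 6. Proof of Theorem 5

Constants in this section may depend on $\kappa$, and in (c) also on $\rho$. We use two classical facts. First, the Pólya draws are i.i.d. given a vector $\pi\sim\mathrm{Dirichlet}(\kappa,\dots,\kappa)$. Second, independent $\mathrm{Gamma}(\kappa,1)$ variables divided by their sum form a Dirichlet vector independent of that sum.

**Reduction to edge counts.** Put $a=k\kappa$, $b=(n-k)\kappa$ and $s=a+b$. Let $B=\pi_1+\dots+\pi_k\sim\mathrm{Beta}(a,b)$, with $B=1$ if $k=n$. Let $\Gamma\sim\mathrm{Gamma}(a,1)$. The numbers of edges in the two $k$-vertex multigraphs have the mixed laws
$$M\sim\mathrm{Bin}(m,B^2),\qquad M'\sim\mathrm{Poi}(m\Gamma^2/s^2).$$
In each model, the normalised weight vector on $[k]$ is Dirichlet and independent of the number of edges. Given $j$ edges, each multigraph therefore has the law of $\mathrm{PAG}_\kappa(k,j)$. Hence
$$\varepsilon_{n,m,k}=\mathrm{TV}(M,M').$$
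Let $f_u$ be the $\mathrm{Gamma}(u,1)$ density. For $k<n$, the density of $sB$ is
$$f_a(x)f_b(s-x)/f_s(s).\tag{10}$$

**(a)** By enlarging $C_\kappa$, we may assume $k\le n/2$ and $b\ge2$. We bound the density ratio in (10), as in [DF]. Stirling's bounds give
$$\frac{\max f_b}{f_s(s)}\le\sqrt{\frac s{b-1}}\;e^{1/(12s)}\le1+\frac{Ck}n .$$
So $\mathrm{TV}(sB,\Gamma)\le Ck/n$. By (F2) and $\mathbb EB^2\le\mathbb EB=k/n$,
$$\mathrm{TV}(M,M')\le\mathbb EB^2+\mathrm{TV}(sB,\Gamma)\le Ck/n .$$

**(b)** Put $Y=(sB-a)/\sqrt a$ and $Y'=(\Gamma-a)/\sqrt a$. By Stirling's formula and Scheffé's lemma, $Y'\to N(0,1)$ in total variation. If $\alpha<1$, the same argument applied to (10) gives $Y\to N(0,1-\alpha)$ in total variation. If $\alpha=1$, then $\mathbb EY^2=b/(s+1)\to0$.

For the lower bound, note that a binomial or Poisson variable $K$ satisfies $\mathbb E(\sqrt K-\sqrt{\mathbb EK})^2\le1$. So the function $\phi(j)=(s\sqrt{j/m}-a)/\sqrt a$ satisfies
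$$\phi(M)=Y+O_{\mathbb P}(\sqrt{n/m}),\qquad\phi(M')=Y'+O_{\mathbb P}(\sqrt{n/m}).$$
Total variation is lower semicontinuous under weak convergence. This gives the lower bound, and it completes the case $\alpha=1$.

For the upper bound, let $\alpha<1$. Let $\Pi$ be an independent unit-rate Poisson counting process, and write its $(m+1)$st arrival time as $m\tau^2$ with $\tau>0$. Given this time, the earlier arrivals are uniform. We may therefore take
$$M=\Pi(m\tau^2B^2),\qquad M'=\Pi(m\Gamma^2/s^2).$$
Given $\Pi$, these are the same function of $\tau sB$ and of $\Gamma$. Thus $\mathrm{TV}(M,M')$ is at most the expected conditional distance between $\tau Y+(\tau-1)\sqrt a$ and $Y'$. Since $\tau-1=O_{\mathbb P}(m^{-1/2})=o_{\mathbb P}(a^{-1/2})$, this expectation tends to $\mathrm{TV}(N(0,1-\alpha),N(0,1))$.

**(c)** Now let $\Gamma\sim\mathrm{Gamma}(n\kappa,1)$ and $M'\sim\mathrm{Poi}(\rho\Gamma^2/(2\kappa^2))$. Gamma and Poisson moments give $\mathbb E(M'-m)^2=O(n^3)$. The central limit theorem gives $(M'-m)/n^{3/2}\to N(0,\rho^2/\kappa)$ in distribution.

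We first count each loop twice on the diagonal. Under any coupling, taking $I=J=[n]$ gives
$$\mathbb E\,d_\boxtimes\ge2\,\mathbb E|M'-m|/n^2\ge cn^{-1/2}.$$

For the upper bound, take $\pi$ and an infinite sequence of edges whose endpoints are i.i.d. with law $\pi$, all independent of $M'$. The first $m$ edges form $\mathrm{PAG}_\kappa(n,m)$, and the first $M'$ edges form $\mathbb G(n,\nu_\rho)$.

Put $R=|M'-m|$, and condition on $\pi$ and $M'$. Up to sign, the difference of the adjacency matrices is a sum of $R$ i.i.d. copies of $K=e_ue_v^{\mathsf T}+e_ve_u^{\mathsf T}$, where $u,v$ are independent with law $\pi$. We have
$$\mathbb EK=2\pi\pi^{\mathsf T},\qquad\mathbb EK^2=2\operatorname{diag}(\pi_i+\pi_i^2)\preceq4\operatorname{diag}(\pi_i).$$
Let $Z_1,\dots,Z_R$ be the centred copies. They have Frobenius norm at most $4$, and $0\preceq\mathbb EZ_1^2\preceq4\operatorname{diag}(\pi_i)$.

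Expand the fourth power of their sum. Terms in which some index occurs only once have mean zero, and $\operatorname{tr}(Z_1Z_2Z_1Z_2)\le\operatorname{tr}(Z_1^2Z_2^2)$. Hence, conditionally,
$$\mathbb E\Big\|\sum_jZ_j\Big\|_{\rm op}^4\le R\,\mathbb E\operatorname{tr}Z_1^4+3R^2\operatorname{tr}\big((\mathbb EZ_1^2)^2\big)\le256R+48R^2\|\pi\|_2^2 .$$

Now $R$ is independent of $\pi$, $\mathbb ER^2=O(n^3)$, and $\mathbb E\|\pi\|_2^2=(\kappa+1)/(n\kappa+1)$. So the two adjacency matrices satisfy
$$\mathbb E\|A-A'\|_{\rm op}\le2\,\mathbb ER\;\mathbb E\|\pi\|_2^2+\big(256\,\mathbb ER+48\,\mathbb ER^2\,\mathbb E\|\pi\|_2^2\big)^{1/4}=O(\sqrt n).$$
Since $d_\boxtimes\le\|A-A'\|_{\rm op}/n$, the upper bound follows.

The convention for loops does not matter. The diagonal entries in both models have bounded second moments. Counting loops once, or erasing them as in [BK], therefore changes the operator norm by $O(\sqrt n)$ and the sum of all entries by $O(n)$ in expectation. Both bounds remain valid. ∎
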